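\documentclass[a4paper,english]{lipics-v2018}
\usepackage{amsmath,amssymb,xspace}
\nolinenumbers

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TPDA}{\textsc{tpda}\xspace}
\newcommand{\TA}{\textsc{ta}\xspace}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\fr}[1]{\{#1\}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\now}{\mathsf{now}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\reach}[2]{\stackrel{#1}{\leadsto}_{#2}}
\newcommand{\run}[1]{\xrightarrow{#1}}

\title{Tight bounds for the reachability relation of timed pushdown automata via types of timestamps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight bounds for the reachability relation of timed pushdown automata}
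\keywords{timed pushdown automata, reachability relation, linear arithmetic, succinctness}

\begin{document}
\maketitle

\begin{abstract}
Clemente and Lasota computed the reachability relation of a timed pushdown automaton, as an existential formula of linear arithmetic, in double exponential time. We compute such a formula in single exponential time and prove that this is optimal. We also determine the cost for every other number of quantifier blocks. For $k$ global clocks, $s$ stack clocks and constants up to $M$, let $B=(k+1)(s+1)M$. Suppressing polynomials in the size of the automaton, the worst-case formula size is $B^{\Theta(k/j)}$ with $j\geq 1$ blocks, and $2^{B^{\Theta(k)}}$ without quantifiers. In particular, polynomial time suffices if alternation is unrestricted. The lower bounds need no complexity-theoretic assumption.
\end{abstract}

\section{Introduction}

A timed automaton (\TA) is a finite automaton with rational-valued clocks~\cite{AD94}. Its \emph{reachability relation} consists of the pairs of configurations that are connected by a run. Comon and Jurski~\cite{CJ99} proved that this relation is definable in linear arithmetic with integer and rational variables, and later proofs give existential formulas of exponential size~\cite{QSW17,FQSW20}. Such a formula turns parametric questions about runs into questions of satisfiability, at a cost governed by its size.

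Dang~\cite{Dang03} extended definability to \TA with an untimed stack. Clemente and Lasota~\cite{CL18} extended it to \emph{timed pushdown automata} (\TPDA). Here stack symbols carry their own clocks, which are guessed at a push and tested at a pop under integer, modular and fractional constraints. Their formula has double exponential size. The journal version has the same bound, and achieves a single exponential for \emph{push-copy} automata, whose stack clocks are initialised as copies of the global ones~\cite[Theorem~34]{CL21}. It also observes that computing an existential formula in polynomial time would imply NP${}={}$EXPTIME. We know of no better bound in either direction.

\subparagraph{Contributions.}
We remove one exponential for all \TPDA, allowing arbitrary Boolean constraints and several moduli. We then show that nothing more can be removed, whatever the number of quantifier blocks. Let $\PP$ have $k$ global clocks and $s$ stack clocks, let $M$ bound its constants and be a multiple of its moduli, and put $B=(k+1)(s+1)M$.
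\begin{center}
\begin{tabular}{lll}
formulas & computable in time & worst-case size at least\\ \hline
existential & $\poly(|\PP|)\cdot B^{O(k)}$ & $B^{\Omega(k)}$\\
$j\geq1$ quantifier blocks & $\poly(|\PP|)\cdot B^{O(k/j)}$ & $B^{\Omega(k/j)}$\\
quantifier-free & $2^{\poly(|\PP|)\cdot B^{O(k)}}$ & $2^{B^{\Omega(k)}}$
\end{tabular}
\end{center}
Thus the number of stack clocks enters only the base of the exponential. The existential bound extends to non-empty initial and final stacks, and reachability between two given configurations is EXPTIME-complete.

The construction of~\cite{CL18} eliminates stack clocks syntactically. This creates exponentially many pop constraints, each of which costs a new clock, and the last stage is exponential in the number of clocks. We keep the constraints as they are. We record only the \emph{type} of the timestamps at the two ends of a run, in which large distances are truncated. Two facts make this abstraction exact. First, $s$ stack clocks cannot measure distances beyond $O((s+1)M)$, except modulo $M$. Second, time is monotone, so the distances that arise when two runs are concatenated are sums of non-negative distances, and such sums respect truncation. Types are then the nonterminals of a single exponential grammar.

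\subparagraph{Discussion.}
Reachability was known to be in EXPTIME for several related models, among them those of~\cite{AAS12,AGK18} and the automata of Uezato and Minamide~\cite{UM15}, which have fractional and diagonal constraints. These works do not compute the reachability relation. Monotonicity of time was used to save an exponential for timed-register pushdown automata in~\cite{CLLM19}.

We borrow timestamps from Dima~\cite{Dima02}, grammars indexed by orbits from~\cite{CL18}, and the counting of integer time by input letters from~\cite{QSW17,CL18,FQSW20}. Our extension lemma is the usual Ehrenfeucht--Fra\"iss\'e argument for discrete orders. Trading size for alternation rests on the multiplication formulas of Fischer and Rabin~\cite{FR74}, whose bounded-alternation variants go back to F\"urer~\cite{Furer82}. The use of determinants to control quantifier elimination appears in~\cite{HKMMZ24,CMS24}.

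In the lower bounds, data are stored in cyclically reset clocks, as in~\cite{AD94}. Kopczy\'nski~\cite[Section~4]{Kop15} showed that the Parikh image of a small grammar can span a cone with exponentially many facets. We use a variant of his example based on the iterated tent map, an idea familiar from~\cite{Tel16}. Our lower bounds need the stack, so they say nothing about \TA. The one for quantifier-free formulas also needs the letter counts that are part of the reachability relation of~\cite{CL18}.

\subparagraph{Notations.}
Let $\I=\Q\cap[0,1)$. The integer and fractional parts of $q\in\Q$ are $\fl q\in\Z$ and $\fr q\in\I$; both operations act on tuples entrywise. Congruence modulo $m$ is written $\equiv_m$. The \emph{Parikh image} of a word is the vector of its letter counts. All constants hidden in $O(\cdot)$ and $\poly(\cdot)$ are independent of the automaton and of $j$.

\section{Linear arithmetic and quantifier blocks}\label{sec:logic}

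\emph{Linear arithmetic} is first-order logic with an integer and a rational sort. Its atoms are linear inequalities and linear congruences over integer variables, and linear inequalities over rational variables. No atom mixes the sorts. \emph{Presburger} formulas use the integer sort only. Numbers are written in binary. A formula has \emph{$j$ blocks} if it is prenex and its prefix splits into at most $j$ groups of like quantifiers. We use four published facts.
\begin{description}
\item[(F1)] An existential Presburger formula for the Parikh image of a context-free grammar is computable in polynomial time~\cite[Theorem~4]{VSS05}.
\item[(F2)] An existential Presburger formula of size $S$ can be made quantifier-free in time $2^{\poly(S)}$~\cite{HKMMZ24}.
\item[(F3)] If an integer system $Au=c$ has size $S$, then each of its solutions over $\N$ is the sum of one solution and finitely many solutions of $Au=0$, all over $\N$ and with entries at most $2^{\poly(S)}$~\cite{Pot91}.
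\item[(F4)] A relation on $\N$ that is decidable in nondeterministic linear time, on binary input, is definable in $(\N,+,\times,\leq)$ by a formula whose quantifiers are bounded by terms (see~\cite{Wra78} and~\cite[Section~V.2]{HP93}).
\end{description}
The next two lemmas say how much can be gained from quantifier alternation. They are proved in the appendix.

\begin{lemma}\label{lem:compress}
Fix an algorithm that maps a word $w$ to an existential Presburger formula $\Phi_w$. Suppose we are given $w$, the $d$ free variables of $\Phi_w$, a bound $S\geq|w|+2$ on the running time on $w$, and $j\geq1$. Then a Presburger formula with $O(j)$ blocks, equivalent to $\Phi_w$ on $\N^d$, is computable in time $\poly(|w|,d,\log S)\cdot S^{O(1/j)}$.
\end{lemma}

\begin{lemma}\label{lem:coeff}
A formula of size $S$ with $j$ blocks is equivalent to a quantifier-free formula in whose integer inequalities all coefficients of variables have absolute value at most $2^{(2S)^{j+1}}$.
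\end{lemma}
Lemma~\ref{lem:coeff} claims nothing about constant terms or moduli.

\section{Timed pushdown automata}\label{sec:tpda}

We recall the model of~\cite{CL18}.

\subparagraph{Clock constraints.}
A \emph{valuation} assigns a non-negative rational to each clock. A \emph{constraint} is a Boolean combination of atoms
\[
\fl x\leq c,\quad \fl x-\fl y\leq c,\quad \fl x\equiv_m c,\quad \fl x-\fl y\equiv_m c,\quad \fr x=0,\quad \fr x\leq\fr y,
\]
where $x,y$ are clocks, $c\in\Z$ and $m\geq1$. Classical tests such as $x=1$ are expressible.

\subparagraph{The model.}
A \TPDA $\PP=\tup{\Sigma,\Gamma,L,X,Z,\Delta}$ has input alphabet $\Sigma$, stack alphabet $\Gamma$, locations $L$, global clocks $X$, stack clocks $Z$, and rules $\tup{\ell,\mathsf{op},r}\in\Delta$ with $\ell,r\in L$. The operation $\mathsf{op}$ is one of: $\mathsf{elapse}$; an input from $\Sigma\cup\{\varepsilon\}$; a constraint over $X$; $\mathsf{reset}(R)$ with $R\subseteq X$; $\mathsf{push}(\gamma:\psi)$ or $\mathsf{pop}(\gamma:\psi)$ with $\gamma\in\Gamma$ and $\psi$ a constraint over $X\cup Z$.

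Let $k=|X|$ and $s=|Z|$; we may assume $k\geq1$. Let $M$ be the least positive common multiple of the moduli that is at least $|c|$ for all constants $c$ in inequalities. Put
\[ B=(k+1)(s+1)M. \]
Since $\log B=O(|\PP|)$, we have $B^{O(k)}\leq 2^{O(|\PP|^2)}$.

\subparagraph{Semantics.}
A \emph{configuration} consists of a location, a valuation of $X$, and a stack. Each stack entry is a symbol together with a valuation of $Z$. An elapse adds the same non-negative rational to all clocks, including all those on the stack. An input reads its letter, a constraint is tested, and a reset sets the clocks in $R$ to $0$. A push adds an entry with symbol $\gamma$ and any valuation of $Z$ that satisfies $\psi$ together with the global clocks. A pop removes the top entry, provided that its symbol is $\gamma$ and $\psi$ holds. Only elapses take time.

\subparagraph{The reachability relation.}
Write $\mu\reach{\pi}{\ell r}\nu$ if some run leads from location $\ell$ with valuation $\mu$ to location $r$ with valuation $\nu$, starts and ends with the empty stack, and reads a word with Parikh image $\pi\in\N^\Sigma$. A formula \emph{expresses} $\reach{}{\ell r}$ if, for all $\mu,\pi,\nu$, it holds of $(\fl\mu,\fr\mu,\pi,\fl\nu,\fr\nu)$ exactly when $\mu\reach{\pi}{\ell r}\nu$. Projecting $\pi$ away gives the \emph{binary} reachability relation.

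\subparagraph{Main results.}

\begin{theorem}\label{thm:upper}
Given a \TPDA $\PP$ and locations $\ell,r$, one can compute a formula expressing $\reach{}{\ell r}$ that
\begin{enumerate}
\item is existential, in time $\poly(|\PP|)\cdot B^{O(k)}$;
\item has $j$ blocks, for any given $j\geq1$, in time $\poly(|\PP|)\cdot B^{O(k/j)}$;
\item is quantifier-free, in time $2^{\poly(|\PP|)\cdot B^{O(k)}}$.
\end{enumerate}
\end{theorem}
The first bound is single exponential. For $j=k\lceil\log B\rceil$ the second is polynomial.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. Let $k\geq8$, $s\geq0$, $M\geq1$ and $B=(k+1)(s+1)M$. There is a \TPDA of size $\poly(k,s,\log M)$ with $k$ global clocks, $s$ stack clocks, constants at most $M$, no modular constraints, and locations $\ell,r,r'$ such that:
\begin{enumerate}
\item for every $j\geq1$, every formula with $j$ blocks that expresses $\reach{}{\ell r}$, or just its binary projection, has size at least $c\cdot B^{ck/j}$;
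\item every quantifier-free formula that expresses $\reach{}{\ell r'}$ has size at least $2^{B^{k/20}-2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:stacks}
Given $u,v\in\Gamma^*$, reachability from configurations with stack symbols $u$ to configurations with stack symbols $v$ is expressed by an existential formula, with further variables for the stack clocks, computable in time $\poly(|\PP|,|u|,|v|)\cdot B^{O(k)}$. Deciding whether one given configuration of a \TPDA reaches another is EXPTIME-complete.
\end{corollary}
Sections~\ref{sec:types} and~\ref{sec:grammar} prove Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The corollary is derived in the appendix.

\section{Types of timestamps}\label{sec:types}

\subparagraph{Timestamps.}
We let runs take place in absolute time. At time $t$, a clock of value $v$ has \emph{stamp} $t-v$. An elapse changes only the current time, a reset sets stamps to the current time, and a push chooses stamps not later than the current time.

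A \emph{snapshot} is a tuple $a\in\Q^{X\cup\{\now\}}$ with $a_x\leq a_\now$ for all $x$. It lists the stamps of the global clocks and the current time. For $z\in\Q^Z$ we write $(a,z)\models\psi$ if all entries of $z$ are at most $a_\now$ and the clock values described by $a$ and $z$ satisfy $\psi$. A pair of snapshots $(a,b)$ is \emph{forward} if
\[ b_y=a_y\quad\text{or}\quad b_y\geq a_\now\qquad\text{for every }y\in X\cup\{\now\}. \]
The snapshots at the two ends of a run form a forward pair.

\subparagraph{Types.}
An \emph{automorphism} is an increasing bijection $\alpha$ of $\I$. It acts on $\Q$ by $\alpha(q)=\fl q+\alpha(\fr q)$. Tuples $u,u'$ have the same \emph{fractional order} if $(0,\fr u)$ and $(0,\fr{u'})$ are ordered in the same way. Equivalently, some piecewise linear automorphism maps $\fr u$ to $\fr{u'}$.

For integers $m,m'$ and $D\geq1$, write $m\sim_D m'$ if they are equal, or both exceed $D$, or both are below $-D$. We will often use the following observation:
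\begin{equation}\label{eq:sum}
\text{if $m_i,m_i'\geq0$ and $m_i\sim_D m_i'$ for all $i$, then $\textstyle\sum_i m_i\sim_D\sum_i m_i'$.}
\end{equation}
Write $u\approx_D u'$ if $u,u'$ have the same fractional order and, for all indices $i,i'$,
\[ \fl{u_i}\equiv_M\fl{u'_i}\qquad\text{and}\qquad \fl{u_i}-\fl{u_{i'}}\ \sim_D\ \fl{u'_i}-\fl{u'_{i'}}. \]
Equivalent tuples have their entries in the same order, including equalities. From now on,
\[ D=M+1,\qquad K=(s+1)(D+M). \]
We abbreviate $\approx_K$ to $\approx$ and call the $\approx$-class of $u$ its \emph{type} $\tp(u)$. Note that $\approx$ refines $\approx_D$.

A tuple of length $n$ is \emph{small} if its integer parts lie in $[0,n(K+M))$ and its fractional parts are multiples of $1/(n+1)$. Every type contains a small tuple. Indeed, shorten each gap above $K$ between consecutive integer parts, by a multiple of $M$, to a length in $(K,K+M]$; then translate by a multiple of $M$ and apply an automorphism. Hence for $n\leq3(k+1)$ there are $B^{O(k)}$ types, and we can list them in time $B^{O(k)}$.

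\begin{lemma}\label{lem:constraints}
If $(a,z)\approx_D(a',z')$, then $(a,z)$ and $(a',z')$ satisfy the same constraints of $\PP$.
\end{lemma}
\begin{proof}
Let clock $x$ have stamp $q$ at time $t$. Let $\epsilon_x$ be $1$ if $\fr t<\fr q$, and $0$ otherwise. Then
\begin{equation}\label{eq:clock}
\fl x=\fl t-\fl q-\epsilon_x,\qquad \fr x=\fr t-\fr q+\epsilon_x.
\end{equation}
The fractional order determines $\epsilon_x$ and whether $\fr x=0$. It also determines how $\fr x$ and $\fr y$ compare. If $\epsilon_x=\epsilon_y$, they compare in the opposite way to the fractional parts of their stamps. Otherwise the clock with $\epsilon=1$ has the larger fractional part. Finally, each of $\fl x$ and $\fl x-\fl y$ is a difference of two integer parts of the tuple, plus a correction in $\{-1,0,1\}$ fixed by the fractional order. Since $D=M+1$, its residue modulo $M$ and its comparisons with constants in $[-M,M]$ are determined.
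\end{proof}

Automorphisms preserve types and are increasing on $\Q$. So Lemma~\ref{lem:constraints} gives the following.

\begin{lemma}\label{lem:aut}
Applying an automorphism to all times and stamps of a run yields a run with the same rules and the same integer parts of times and stamps. In particular, a run from $a$ to $b$ can be turned in this way into a run from $a$ to $b'$ whenever $\fl{b'}=\fl b$ and $(a,b')$ has the fractional order of $(a,b)$.
\end{lemma}

The next lemma takes care of the stack clocks.

\begin{lemma}[Extension]\label{lem:ext}
If $u\approx u'$ and $z\in\Q^s$, then $(u,z)\approx_D(u',z')$ for some $z'\in\Q^s$.
\end{lemma}
\begin{proof}
Let $\fr{z'}=\alpha(\fr z)$, where $\alpha$ maps $\fr u$ to $\fr{u'}$. Let $m_1<\dots<m_p$ be the distinct integer parts of $u$, and $m'_1<\dots<m'_p$ the corresponding ones of $u'$. We extend $m_i\mapsto m'_i$ to an increasing map on the integer parts of $(u,z)$ that preserves the gaps between neighbours both modulo $M$ and up to $\sim_D$. By~\eqref{eq:sum}, this is enough.

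Below $m_1$, above $m_p$, and between $m_i$ and $m_{i+1}$ when $m_{i+1}-m_i=m'_{i+1}-m'_i$, we translate. In the remaining case the gaps $g=m_{i+1}-m_i$ and $g'=m'_{i+1}-m'_i$ both exceed $K$ and are congruent modulo $M$. The integer parts of $z$ cut $g$ into at most $s+1$ pieces. Call a piece \emph{long} if it exceeds $D$. There is a long piece, because $g>(s+1)D$. Shorten every long piece by a multiple of $M$ to a length in $(D,D+M]$. The total length is now at most $K<g'$ and is congruent to $g'$. Add the missing multiple of $M$ to one of the long pieces.
\end{proof}

The last lemma is where monotonicity of time is used.

\begin{lemma}[Composition]\label{lem:comp}
Let $(a,b)$ and $(b,c)$ be forward, $(a',b')\approx(a,b)$ and $(b',c')\approx(b,c)$. Then there is $c''$ such that $\fl{c''}=\fl{c'}$, the pairs $(b',c'')$ and $(b',c')$ have the same fractional order, and $(a',b',c'')\approx(a,b,c)$.
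\end{lemma}
\begin{proof}
Let $\alpha$ map $(\fr a,\fr b)$ to $(\fr{a'},\fr{b'})$, and put $c''=\fl{c'}+\alpha(\fr c)$. Then $(a',b',c'')$ has the fractional order of $(a,b,c)$. So $(b',c'')$ has that of $(b,c)$, which is that of $(b',c')$. Residues agree by assumption, and so do the differences inside $(a,b)$ and inside $(b,c)$.

It remains to compare $\fl{c_y}-\fl{a_x}$ with $\fl{c'_y}-\fl{a'_x}$. If $c_y=b_y$, then $c'_y=b'_y$, and these are differences inside $(a,b)$ and $(a',b')$. Otherwise $a_x\leq b_\now\leq c_y$, and likewise $a'_x\leq b'_\now\leq c'_y$. Now apply~\eqref{eq:sum} to
\[ \fl{c_y}-\fl{a_x}=(\fl{c_y}-\fl{b_\now})+(\fl{b_\now}-\fl{a_x}).\qedhere \]
\end{proof}

\section{From \TPDA to grammars and formulas}\label{sec:grammar}

We proceed in three steps. Step \textbf{A} makes integer time visible as letters, step \textbf{B} generates the resulting words by a grammar, and step \textbf{C} reads off the formula.

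\subsection*{(A) Ticks}

First replace each rule $\tup{\ell,\mathsf{elapse},r}$ by $\tup{\ell,\varepsilon,e}$, $\tup{e,\mathsf{elapse},e}$ and $\tup{e,\varepsilon,r}$, with $e$ fresh. Then add to each location a set $Y\subseteq X$ of clocks that will never be reset again. A reset of $R$ is allowed only if $R\cap Y=\emptyset$, and it adds an arbitrary subset of $R$ to $Y$. Other rules keep $Y$. The resulting automaton $\QQ$ has size $\poly(|\PP|)\cdot2^{O(k)}$. The runs of $\PP$ from $\ell$ to $r$ correspond to the runs of $\QQ$ from some $(\ell,Y)$ to $(r,X)$. Here $Y$ is the set of clocks that are never reset, and every other clock joins the set at its last reset.

A run of $\QQ$ is \emph{slow} if each elapse, say from time $t$ to time $t'$, has $\fl{t'}-\fl t\leq1$. Every run can be subdivided into a slow one, since elapse rules are loops. The \emph{trace} of a slow run is its input word with ticks inserted. An elapse with $\fl{t'}=\fl t+1$, taken with current set $Y$, inserts $\checkmark_\now$ followed by one $\checkmark_x$ for each $x\in Y$, in a fixed order. We write $(p,a)\run w(p',b)$ if a slow run with trace $w$ leads from location $p$ and snapshot $a$ to location $p'$ and snapshot $b$, with the empty stack at both ends.

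Suppose that $((\ell,Y),a)\run w((r,X),b)$ and $a_\now=0$. If $g_y$ is the number of letters $\checkmark_y$ in $w$, then
\begin{equation}\label{eq:ticks}
\fl{b_\now}=g_\now,\qquad \fl{b_x}=\fl{a_x}\ \ (x\in Y),\qquad \fl{b_x}=g_\now-g_x\ \ (x\notin Y).
\end{equation}

\subsection*{(B) The grammar}

The grammar $G$ has a nonterminal $[p,p',\tau]$ for all locations $p,p'$ of $\QQ$ and each type $\tau$ of pairs of snapshots. Its productions are the following.
\begin{itemize}
\item \emph{Step:} $[p,p',\tp(a,b)]\to w$, if $(p,a)\run w(p',b)$ by a run of length at most one.
\item \emph{Concatenation:} $[p,p'',\tp(a,c)]\to[p,p',\tp(a,b)]\;[p',p'',\tp(b,c)]$, if $(a,b)$ and $(b,c)$ are forward.
\item \emph{Push-pop:} $[p,p',\tp(a,b)]\to[p_1,p_2,\tp(a,b)]$, if $\QQ$ has rules $\tup{p,\mathsf{push}(\gamma:\psi),p_1}$ and $\tup{p_2,\mathsf{pop}(\gamma:\chi),p'}$ such that
\begin{equation}\label{eq:guard}
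(a,z)\models\psi\ \text{ and }\ (b,z)\models\chi\quad\text{for some }z\in\Q^Z.
\end{equation}
\end{itemize}
Each side condition depends only on the type of $(a,b)$ or of $(a,b,c)$. For the \emph{guard}~\eqref{eq:guard} this follows from Lemmas~\ref{lem:ext} and~\ref{lem:constraints}. For the others, the type determines the order of the entries, the outcome of tests, and whether an elapse crosses zero, one or more integers. So it suffices to let the tuples range over small ones, and $G$ has size $\poly(|\PP|)\cdot B^{O(k)}$.

\begin{lemma}\label{lem:grammar}
\begin{enumerate}
\item If $(p,a)\run w(p',b)$, then $[p,p',\tp(a,b)]$ derives $w$.
\item If $[p,p',\tp(a,b)]$ derives $w$ and $a'\approx a$, then $(p,a')\run w(p',b')$ for some $b'$ with $(a',b')\approx(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows by induction on the length of the run. If the length is at most one, use a step production. If the stack is empty at an intermediate point, split the run there and use a concatenation. Otherwise the first step is a push and the last step is the matching pop. The stamps of the pushed entry then witness~\eqref{eq:guard}.

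For the second item we use induction on the derivation. The claim depends only on $\tp(a,b)$, so we may name the tuples as in the definition of the first production.

\emph{Step.} For the empty run, an input or a test, take $b'=a'$; tests are covered by Lemma~\ref{lem:constraints}. For a reset, perform the same reset on $a'$. For an elapse, let $d=\fl{b_\now}-\fl{a_\now}\in\{0,1\}$, and let $\alpha$ map $\fr a$ to $\fr{a'}$. Keep the stamps of $a'$ and put $b'_\now=\fl{a'_\now}+d+\alpha(\fr{b_\now})$. Then $(a',b')\approx(a,b)$ by~\eqref{eq:sum}. In particular $b'_\now\geq a'_\now$, so this is an elapse with the same trace.

\emph{Concatenation.} The induction hypothesis gives a run from $a'$ to some $b'$ with $(a',b')\approx(a,b)$. As $b'\approx b$, it also gives a run from $b'$ to some $c'$ with $(b',c')\approx(b,c)$. Take $c''$ from Lemma~\ref{lem:comp}. By Lemma~\ref{lem:aut}, the second run can be replaced by a run from $b'$ to $c''$ with the same trace. Concatenate the two runs, and note that $(a',c'')\approx(a,c)$.

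\emph{Push-pop.} The induction hypothesis gives $(p_1,a')\run w(p_2,b')$ with $(a',b')\approx(a,b)$. So the guard holds for $(a',b')$, with some witness $z'$. Push $\gamma$ with stamps $z'$, execute the run on top of this entry, and pop the entry.
\end{proof}

Deciding a guard is NP-hard in general, so we leave guards inside the formula.

\begin{lemma}\label{lem:parikh}
An existential Presburger formula for the Parikh image of a nonterminal of $G$ is computable in time $\poly(|\PP|)\cdot B^{O(k)}$.
\end{lemma}
\begin{proof}
Consider~\eqref{eq:guard} for a small pair $(a,b)$, of length $n=2k+2$. After an automorphism that fixes the multiples of $1/(n+1)$, the fractional parts of a witness $z$ are multiples of $1/((n+1)(s+1))$. We quantify their numerators and the integer parts of $z$, and translate the atoms of $\psi$ and $\chi$ by~\eqref{eq:clock}. This turns the guard into an existential Presburger sentence of size $\poly(|\PP|)$.

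Now build the grammar with all candidate push-pop productions, ignoring the guards, and let each candidate emit its own fresh letter. Apply (F1). For each fresh letter, add a conjunct saying that its count is zero or its guard holds. Finally, quantify these counts existentially.
\end{proof}

\subsection*{(C) The formulas}

Let $\Pi_{Y,\tau}(\pi,g)$ be the formula of Lemma~\ref{lem:parikh} for $[(\ell,Y),(r,X),\tau]$, where $\pi$ counts input letters and $g$ counts ticks.

\begin{lemma}\label{lem:exact}
We have $\mu\reach{\pi}{\ell r}\nu$ if, and only if, there are $T\geq0$, $Y$ and $g$ such that the snapshots given by
\[ a_\now=0,\qquad a_x=-\mu(x),\qquad b_\now=T,\qquad b_x=T-\nu(x) \]
satisfy~\eqref{eq:ticks} and $\Pi_{Y,\tp(a,b)}(\pi,g)$ holds.
\end{lemma}
\begin{proof}
For necessity, start the run at time $0$ and use step \textbf{A} and the first item of Lemma~\ref{lem:grammar}. Conversely, the second item gives a run from $((\ell,Y),a)$ to some $((r,X),b')$, with counts $\pi,g$ and with $(a,b')\approx(a,b)$. Both $b$ and $b'$ satisfy~\eqref{eq:ticks}, so $\fl{b'}=\fl b$. Lemma~\ref{lem:aut} turns the run into one that ends in $b$.
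\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\theta=\fr T$. The snapshots of Lemma~\ref{lem:exact} satisfy
\begin{align*}
\fr{a_x}&=\epsilon_x-\fr{\mu(x)}, & \fl{a_x}&=-\fl{\mu(x)}-\epsilon_x,\\
\fr{b_x}&=\theta-\fr{\nu(x)}+\epsilon'_x, & \fl{b_x}&=\fl T-\fl{\nu(x)}-\epsilon'_x,
\end{align*}
where $\epsilon_x,\epsilon'_x\in\{0,1\}$ are the unique bits that put the two fractional terms in $[0,1)$. Take the disjunction over these bits, over $Y$, and over $\tau=\tp(a,b)$. Lemma~\ref{lem:exact} becomes a formula
\begin{equation}\label{eq:formula}
\exists\theta\ \bigvee_i\ \rho_i(\theta,\fr\mu,\fr\nu)\wedge\Phi_i(\fl\mu,\pi,\fl\nu)
\end{equation}
with $B^{O(k)}$ disjuncts. The conjunction of inequalities $\rho_i$ says that $\theta$ and the fractional terms lie in $[0,1)$ and have the fractional order of $\tau$. The existential Presburger formula $\Phi_i$ quantifies $\fl T\geq0$ and $g$. It states the integer conditions of $\tau$, the equations~\eqref{eq:ticks}, and $\Pi_{Y,\tau}(\pi,g)$. This proves the first item.

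For the second item, observe that all $\rho_i$ are built from one list of $O(k^2)$ inequalities, which is computable in polynomial time. Introduce an integer variable $\beta_A$ for each inequality $A$ in the list, and replace $A$ by $\beta_A=1$ in the disjunction of~\eqref{eq:formula}. The result is an existential Presburger formula with $\poly(|\PP|)$ free variables ranging over $\N$. It is computable in time $S=\poly(|\PP|)\cdot B^{O(k)}$. Let $\Psi$ be the equivalent formula given by Lemma~\ref{lem:compress} for a parameter $j'$. Then~\eqref{eq:formula} is equivalent to
\[ \exists\theta\,\exists\bar\beta\ \Big(\Psi\wedge\bigwedge_A\big((A\wedge\beta_A=1)\vee(\neg A\wedge\beta_A=0)\big)\Big). \]
In prenex form this has at most $Cj'$ blocks, for an absolute constant $C$. If $j\geq C$, take $j'=\fl{j/C}$. If $j<C$, use the first item.

For the third item, move $\exists\theta$ into the disjuncts of~\eqref{eq:formula}. Eliminate it from each $\rho_i$ by one Fourier--Motzkin step, and apply (F2) to each $\Phi_i$.
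\end{proof}

\section{Lower bounds}\label{sec:lower}

Fix $k,s,M$ as in Theorem~\ref{thm:lower}, and put
\[ n=\fl{(k-2)/3},\qquad q=n(s+1)M,\qquad N=q^n-1. \]
Then $n,q\geq2$, $k\leq5n$ and $B\leq6q\leq q^4$. Hence
\begin{equation}\label{eq:N}
N+1\geq B^{k/20}.
\end{equation}
The automaton uses \emph{markers} $m_1,\dots,m_n$, \emph{digit clocks} $x_1,y_1,\dots,x_n,y_n$, and two clocks $x_0,y_0$ that measure durations. Any other global clocks are idle. We describe it as a nondeterministic program, in which a failed test blocks the run.

\subparagraph{A counter.}
To initialise, reset $m_1,\dots,m_n$ in this order with elapses in between, and reset all digit clocks together with $m_n$. Then test $1>m_1>\dots>m_n$. Call this moment $t_0$.

A \emph{turn} starts by letting time elapse, testing that all markers are at most $1$, and resetting a marker that equals $1$. Successive turns therefore end at times $t_1<t_2<\cdots$ with $t_{i+n}=t_i+1$ for all $i\geq0$. The turn then resets exactly those digit clocks $x$ with $\fl x\geq(s+1)M$. For $s=0$ this condition is an ordinary test. For $s\geq1$ we check it by a push with the constraint
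\[ \fl{z_1}=M\ \wedge\ \bigwedge_{i<s}\fl{z_{i+1}}-\fl{z_i}=M\ \wedge\ \fl x-\fl{z_s}\geq M, \]
followed at once by a pop. To check its negation, replace the last $\geq$ by $<$.

Digit clocks are reset only at the times $t_i$. The \emph{age} of a digit clock is the number of turns since its last reset. Its value reaches $(s+1)M$ exactly when its age reaches $q$. So a turn adds $1$ modulo $q$ to every age, and a clock has value $0$ exactly when it has age $0$.

The $i$th \emph{digit} is the age of $x_i$ minus the age of $y_i$, modulo $q$. Turns do not change it. To \emph{seek} $x$, make any number of turns and test $x=0$; fewer than $q$ turns always suffice. The digits support three operations.
\begin{itemize}
\item Zero test: seek $x_i$, and test whether $y_i=0$.
\item Decrement modulo $q$: seek $x_i$, make one turn, and reset $x_i$.
\item Increment modulo $q$: seek $y_i$, make one turn, and reset $y_i$.
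\end{itemize}
Propagating carries, we obtain a counter modulo $q^n$ with the same operations, using a program of size $\poly(k,s,\log M)$. The counter is initially $0$, and one decrement sets it to $N$.

\subparagraph{Two procedures.}
Over the alphabet $\{\mathtt a,\mathtt b,\mathtt c\}$, define the finite languages
\[ G_0=\{\mathtt a\},\qquad H_0=\{\varepsilon\},\qquad G_{i+1}=(G_i\cup H_i)^4,\qquad H_{i+1}=G_iG_iH_iH_i\,\mathtt b. \]
They are read by two recursive procedures $\mathsf G$ and $\mathsf H$, whose return addresses are kept on the stack without constraints. Each procedure first makes $n$ turns, which takes one time unit. If the counter is $0$, it reads its base word and returns. Otherwise it decrements the counter, executes its right-hand side by four recursive calls, increments the counter, and returns.

When called with counter value $i$, the procedures can read exactly the words of $G_i$ and $H_i$, respectively, and they restore the counter. Every such call takes at least $4^i$ time units, and can be completed within a time bounded in terms of $i$, $q$ and $n$.

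\subparagraph{The automaton.}
Starting from $\ell$, the main program does the following.
\begin{enumerate}
\item Repeat some number $u\geq1$ of times: wait exactly one time unit, measured by $m_1$, and push $\#$.
\item Reset $y_0$, initialise the counter, and set it to $N$.
\item Repeat any number of times: pop $\#$, read $\mathtt c$, call $\mathsf G$, and call $\mathsf H$.
\item Let time elapse, reset all clocks except $x_0$ and $y_0$, and enter $r$.
\item Reset all clocks and enter $r'$.
\end{enumerate}
We consider runs from the zero valuation that end with the empty stack. In these, the loop in line~3 is executed exactly $u$ times.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, first item]
Let a formula of size $S$ with $j$ blocks express the binary relation from $\ell$ to $r$. Apply Lemma~\ref{lem:coeff}, and put $C=2^{(2S)^{j+1}}$. Substitute $u+v$ and $v$ for the final integer parts of $x_0$ and $y_0$, and $0$ for all other variables. We get a quantifier-free Presburger formula $\psi(u,v)$ whose inequalities have coefficients of absolute value at most $2C$.

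For $u\geq1$ and $v\geq0$, the formula says that lines 2--4 can last exactly $v$ time units when line~1 is repeated $u$ times. So $\psi(u,v)$ implies $v\geq4^Nu$. Because of the wait in line~4, there is also an integer $R>2C$ such that $\psi(u,Ru)$ holds for all $u\geq1$.

Let $u$ be a large multiple of all moduli in $\psi$. The points $(u,Ru)$ and $(u,(2C+1)u)$ satisfy the same congruences. They also satisfy the same inequalities $\alpha u+\beta v\leq c'$. This is clear if $\beta=0$, and otherwise $\alpha+\beta y$ has the sign of $\beta$ for all $y>2C$. Thus $\psi(u,(2C+1)u)$ holds, and so $2C+1\geq4^N$.

It follows that $(2S)^{j+1}\geq N$. By~\eqref{eq:N} we get $(4S)^{j+1}\geq B^{k/20}$, and hence $S\geq B^{k/(40j)}/4$. A formula for $\reach{}{\ell r}$ yields one for the binary relation with at most one more block and $O(1)$ more symbols. So it obeys a bound of the same form.
\end{proof}

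\begin{proof}[Proof of Theorem~\ref{thm:lower}, second item]
Set all clock variables to $0$ in a quantifier-free formula for $\reach{}{\ell r'}$. We get a formula $\psi(f_{\mathtt a},f_{\mathtt b},f_{\mathtt c})$. On $\N^3$ it defines the set $E$ of non-empty sums of Parikh images of words from $\mathtt c\,G_NH_N$.

For real $\lambda$, give weight $\lambda$ to $\mathtt a$ and weight $1$ to $\mathtt b$. Let $g_i(\lambda)$ and $h_i(\lambda)$ be the maximal weights of words in $G_i$ and $H_i$. These functions are convex and piecewise linear, and
\[ g_0=\lambda,\qquad h_0=0,\qquad g_{i+1}=4\max(g_i,h_i),\qquad h_{i+1}=2g_i+2h_i+1. \]
Therefore $\delta_i=g_i-h_i$ satisfies $\delta_0=\lambda$ and $\delta_{i+1}=2|\delta_i|-1$. By induction, $\delta_N$ has $2^N$ linear pieces on $[-1,1]$, with slopes of alternating sign. At each of the $2^N-1$ breakpoints, $g_N$ or $h_N$ is not differentiable. By convexity, neither is $g_N+h_N$.

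Fix such a breakpoint $\lambda$, and consider the linear form
\[ F_\lambda(f)=\lambda f_{\mathtt a}+f_{\mathtt b}-(g_N+h_N)(\lambda)\cdot f_{\mathtt c}. \]
It is non-positive on $E$. Two words of $G_NH_N$ with different Parikh images have maximal weight at $\lambda$. So $F_\lambda$ vanishes at two distinct points $p,p'\in E$ with last coordinate $1$, and these are linearly independent.

We claim that some inequality of $\psi$ has a non-zero linear part proportional to $F_\lambda$. Suppose not. Then each non-zero linear part vanishes on at most one line of the plane spanned by $p$ and $p'$. Choose a combination $f$ of $p$ and $p'$, with positive integer coefficients, on which none of them vanishes. Let $m$ be the product of the moduli of $\psi$. For a large integer $t$, the points $tmf$ and $tmf+(0,m,0)$ satisfy the same atoms of $\psi$. But the first lies in $E$, and the second does not, since $F_\lambda$ has value $m>0$ there. This proves the claim.

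Forms $F_\lambda$ for different $\lambda$ are not proportional. So $\psi$ has at least $2^N-1\geq2^{N-1}$ atoms, and~\eqref{eq:N} completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Trading size for alternation}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
We cover the solutions of $\Phi_w$ by linear sets with at most $d$ periods, and we describe these sets with a short formula for bounded multiplication.

\emph{Linear sets.} Guess which atoms of $\Phi_w$ hold, and guess the residues in the congruences that fail. Add slack and quotient variables, and write each quantified variable as a difference of two natural numbers. This nondeterministic algorithm runs in time $\poly(S)$ and produces systems $Au=c$ over $\N$. The solutions of $\Phi_w$ in $\N^d$ are exactly the projections $\bar u$ of their solutions to the first $d$ coordinates.

Let $v$ be a solution of $\Phi_w$, obtained from the system $Au=c$. Let $H=2^{\poly(S)}$ be the bound from (F3). Then
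\[ v=\bar u_0+\sum_{p\in P}\lambda_p\,p,\qquad \lambda_p\in\N, \]
where $Au_0=c$, each $p\in P$ is the non-zero projection of some $h_p$ with $Ah_p=0$, and $u_0,h_p$ have entries in $[0,H]$. In particular $|P|\leq(H+1)^d$. There are finitely many possible coefficient vectors $\lambda$; take the lexicographically largest.

At most $d$ of its entries are at least $H'=d!\,H^d$ (this exchange argument is as in~\cite{Kop15}). Indeed, by Cramer's rule any $d+1$ vectors of $P$ have a non-trivial integer dependency $\alpha$ with entries at most $H'$ in absolute value. If all $d+1$ coefficients were at least $H'$, then $\lambda+\alpha$ and $\lambda-\alpha$ would both be possible, and one of them is larger than $\lambda$. Now absorb into $u_0$ all the vectors $\lambda_ph_p$ with $\lambda_p<H'$. Its entries remain at most $H+(H+1)^dH'H$. This is below $W=2^{2^{n_1}}$ for a suitable $n_1=O(\log S)$ computed from $S$.

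Call a tuple $(b,p_1,\dots,p_d)$ of vectors \emph{good} if, for one of the systems, $b$ is the projection of a solution and each $p_i$ is the projection of a homogeneous solution, all with entries below $W$. Padding with zero vectors, we have shown that for $v\in\N^d$,
\begin{equation}\label{eq:good}
\Phi_w(v)\iff v=b+\textstyle\sum_{i=1}^d\lambda_ip_i\ \text{ for some good tuple and some }\lambda_i\in\N.
\end{equation}

\emph{Recognising good tuples.} Encode a tuple by the number $e$ whose $d(d+1)$ digits in base $W$ are its entries, and regard $w$ as a number. A fixed nondeterministic machine tests goodness on input $(w,S,e)$ in time $\poly(S)$. Consider the relation ``this machine accepts $(w,S,e)$ in at most as many steps as $U$ has bits''. It is decidable in nondeterministic linear time. By (F4), it is defined by a fixed bounded formula $\gamma(w,S,e,U)$. Choose $U=2^{2^{n_2}}$, with $n_2=O(\log S)$, so that $U$ exceeds $w$, $S$ and $W^{d(d+1)}$, and $\log U$ exceeds the running time. Then $\gamma$ expresses goodness, and all values needed to evaluate it are at most $U^{O(1)}$.

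We can now write the right-hand side of~\eqref{eq:good} using multiplication. Define $W$ and $U$ by repeated squaring, and $e$ from its digits by Horner's rule. The resulting formula has size $\poly(|w|,d,\log S)$ and $O(1)$ blocks. In every product, one factor is below $2^{2^n}$ for some $n=n_2+O(1)$. In the products $\lambda_ip_i$ this factor is the entry of $p_i$.

\emph{Multiplication.} Following~\cite{FR74}, we define formulas $\Mult_i(x,y,z)$ that express $0\leq x<2^{2^i}$ and $z=xy$. The formula $\Mult_0$ is quantifier-free. For $F\geq2$, the numbers in $[0,F^2)$ are exactly those of the form $x_1x_2+x_3+x_4$ with all $x_l\in[0,F)$. So $\Mult_{i+1}(x,y,z)$ can be written as
\begin{align*}
\exists\bar x\,\bar u\ \big(\,&x=u_1+x_3+x_4\ \wedge\ z=u_3+u_4+u_5\ \wedge\ \Mult_i(x_1,x_2,u_1)\ \wedge\ \Mult_i(x_2,y,u_2)\\
&\wedge\ \Mult_i(x_1,u_2,u_3)\ \wedge\ \Mult_i(x_3,y,u_4)\ \wedge\ \Mult_i(x_4,y,u_5)\,\big).
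\end{align*}
We may assume $j\leq n$. Unfolding $t\leq\lceil n/j\rceil$ levels gives an existential formula containing a conjunction of $5^t$ instances $\Mult_i(\bar y_l)$. Replace this conjunction by
\[ \forall\bar y\,\Big(\bigvee_l\bar y=\bar y_l\ \to\ \Mult_i(\bar y)\Big), \]
which has only one instance. After at most $j$ such stages we obtain a formula for $\Mult_n$ with $2j$ blocks. Its size is $\poly(n)\cdot5^{\lceil n/j\rceil}=\poly(\log S)\cdot S^{O(1/j)}$.

Finally, replace each product by an existentially quantified variable constrained by a copy of $\Mult_n$. The copies are not nested in one another, so their blocks can be merged when passing to prenex form. The result has $O(j)$ blocks and is computed within the stated time.
\end{proof}

\subsection{Coefficients after quantifier elimination}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
We eliminate the blocks starting from the innermost. Up to negation, each block is existential. Put the matrix in disjunctive normal form and treat each disjunct separately. Its rational variables are eliminated by the Fourier--Motzkin method, which does not touch integer atoms. This leaves a formula $\exists\bar y\,\chi(\bar y,\bar v)$ with $\bar y=(y_1,\dots,y_m)$ and $m<S$. Here $\chi$ is a conjunction of congruences, negated congruences, and inequalities $h\leq c$ with $h$ a linear form. Let $C\geq2^S$ bound the absolute values of the coefficients of these forms. Let $\mathcal H$ consist of the forms together with $y_1,\dots,y_m$, and let $Q$ be the product of the moduli.

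Fix $\bar v$ for which a solution $\bar y$ exists. We show, for $i=0,\dots,m$, that there are a solution and forms $h_1,\dots,h_i\in\mathcal H$ with linearly independent $\bar y$-parts, whose values at this solution are bounded in terms of $\chi$ alone.

Suppose this holds for some $i<m$. Choose an integer vector $e\neq0$, depending only on $h_1,\dots,h_i$, on which their $\bar y$-parts vanish. Choose $l$ with $e_l\neq0$. Move $\bar y$ in steps of $\pm Qe$, in the direction that brings $y_l$ towards $0$. The steps change neither the congruences nor the values of $h_1,\dots,h_i$. Stop when $|y_l|<Q|e_l|$, or when the next step would violate an inequality $h\leq c$. Take $h_{i+1}=y_l$ in the first case and $h_{i+1}=h$ in the second. In both cases the value of $h_{i+1}$ is bounded in terms of $\chi$. Its $\bar y$-part does not vanish on $e$, so it is independent of the previous ones.

Consequently, $\exists\bar y\,\chi$ is equivalent to a finite disjunction of formulas
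\[ \exists\bar y\ (h_1=c_1\wedge\dots\wedge h_m=c_m\wedge\chi), \]
in each of which the $\bar y$-parts of $h_1,\dots,h_m$ form a matrix with determinant $\delta\neq0$. Solve for $\bar y$ by Cramer's rule and substitute. Integrality of $\bar y$ is expressed by congruences, and the congruences of $\chi$ remain congruences. After multiplication by $|\delta|$, an inequality $h\leq c$ has as coefficients, up to sign, minors of order $m+1$ of the matrix with rows $h_1,\dots,h_m,h$. These are at most $(m+1)!\,C^{m+1}\leq(SC)^S\leq C^{2S}$ in absolute value. Starting from $C=2^S$, after $j$ blocks the bound is $2^{S(2S)^j}\leq2^{(2S)^{j+1}}$.
\end{proof}

\subsection{Non-empty stacks}

\begin{proof}[Proof of Corollary~\ref{cor:stacks}]
\emph{The formula.} Let $h$ be the least stack height in a run from $u$ to $v$. Cut the run at the $|u|-h$ pops that remove entries of the initial stack, and at the $|v|-h$ pushes whose entries are never popped. Each remaining segment is a run from the empty stack to the empty stack, executed on top of entries that it does not touch. It is described by Theorem~\ref{thm:upper}, and its duration is measured by an additional clock that is never reset.

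Take the disjunction over those $h$ for which $u$ and $v$ agree on their bottom $h$ symbols. Quantify existentially the intermediate locations and valuations, the values given to the pushed stack clocks, and the durations and letter counts of the segments. State the formulas of the segments and the constraints of the cutting steps. State also that letter counts add up and that stack clocks age by the durations. Addition of rationals is expressed on integer and fractional parts with a carry. The resulting formula has the required size.

\emph{Non-emptiness.} First consider whether some run leads from $\ell$, with the zero valuation and the empty stack, to $r$ with the empty stack. The guards~\eqref{eq:guard} can be decided in exponential time, so $G$ can be built in exponential time. By Lemma~\ref{lem:grammar}, it suffices to check whether some $[(\ell,Y),(r,X),\tp(a,b)]$ with $a=0$ derives a word. So this problem is in EXPTIME.

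\emph{Two given configurations.} Let $c$ range over $0$ and the clock values in the source configuration, including those on its stack. Let $c'$ range similarly over $0$ and the values in the target. A run from time $0$ to time $T$ has initial stamps $-c$ and final stamps $T-c'$. For fixed $\fl T$, their integer parts and fractional order change only when $\theta=\fr T$ passes one of the polynomially many values $\fr{c'-c}$. By Lemma~\ref{lem:aut}, it is enough to try these values of $\theta$, and one value from each interval into which they cut $[0,1)$.

Fix $\theta$, and let $0=f_0<\dots<f_m$ list the numbers $\fr{-c}$ and $\fr{\theta-c'}$. Add global clocks $y_0,\dots,y_m$, and build an automaton with the following phases.
\begin{enumerate}
\item Let time elapse and reset clocks freely. Then test $\fr{y_0}=0$ and $\fr{y_1}>\dots>\fr{y_m}>0$.
\item Test the global clocks of the source and push its stack. A value $c$ is imposed on a clock $x$ by $\fl x=\fl c\wedge\fr x=\fr{y_i}$, where $f_i=\fr{-c}$.
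\item Simulate $\PP$ from the source location to the target location, without resetting any $y_i$.
\item Test $\fr{y_i}=0$ for the $i$ with $f_i=\theta$. Test the global clocks of the target and pop its stack. A value $c'$ is imposed by $\fl x=\fl{c'}\wedge\fr x=\fr{y_i}$, where $f_i=\fr{\theta-c'}$.
\end{enumerate}
A run of $\PP$ between the two configurations with $\fr T=\theta$ yields a run through all phases that ends with the empty stack: give $y_i$ a stamp with fractional part $f_i$. Conversely, take such a run, and shift it so that phase~2 occurs at time $0$. The stamps of $y_0,\dots,y_m$ then have increasing fractional parts, starting with $0$. By Lemma~\ref{lem:aut} we may assume that these are $f_0,\dots,f_m$. The constraints of phases 2 and~4 now force exactly the given configurations. The new automaton has polynomial size, so the problem is in EXPTIME.

\emph{Hardness.} This is known for related models~\cite{AAS12}, and it also follows from Section~\ref{sec:lower}. Pushdown machines with a work tape of polynomial length accept every language in EXPTIME~\cite{Cook71}. A \TPDA simulates such a machine, using the digits as tape cells and keeping the head positions in its location. On acceptance, it empties the stack and resets all clocks.
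\end{proof}

\end{document}
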